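\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{defi}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iz}{\int_{\Omega_z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\begin{document}

\title{Boundedness and continuity for the no-slip\\
  thin-film equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We study the thin-film equation $u_t+\dive(u^n\nabla\Delta u)=0$ on the
 two-dimensional torus. For the no-slip exponent $n=3$ we prove that every
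 weak solution in the energy-entropy class is bounded and continuous
 at positive times, with an explicit modulus of continuity. If $u_0^{-3/2}$
 is summable, the solution is also strictly separated from zero on an
 open set of times of full measure. The same method gives H\"older
 continuity for all $n\in(1/2,3)$, in particular for $n=1$, and for the
 two-dimensional Cahn-Hilliard equation with degenerate mobility and
 logarithmic potential. The proof combines an entropy type estimate,
 weighted by a function of $\log u$, with a truncated convexity
 inequality for the energy.
\end{abstract}

\noindent {\bf Key words:}~~thin-film equation, no-slip condition,
degenerate Cahn-Hilliard equation, regularity of weak solutions,
entropy estimates.

\vspace{2mm}

\noindent {\bf AMS (MOS) subject classification:}~~35K65, 35K35, 35B65, 76A20.


\section{Introduction}
\label{sec:intro}

We are concerned with the regularity of weak solutions to the
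degenerate fourth order problem
\begin{align}\label{eq}
  & u_t+\dive\big(\rho(u)^n\nabla(\Delta u+\lambda u)\big)=\vartheta\Delta u,
   \quad\text{in }(0,T)\times\Omega,\\
 \label{init}
  & u|_{t=0}=u_0,\quad\text{in }\Omega,
\end{align}
where $\Omega=\RR^2/2\pi\ZZ^2$ and $T>0$. The unknown takes values in the
closure of an interval $I$, and we consider two sets of data:
\begin{align}\tag{TF}
  & I=(0,+\infty),\quad \rho(r)=r,\quad \tfrac12<n\le3,\quad \lambda=\vartheta=0;\\
 \tag{CH}
  & I=(-1,1),\quad \rho(r)=\tfrac12(1-r^2),\quad n=1,\quad \lambda,\vartheta\ge0.
\end{align}
In both cases we call \eqref{eq}-\eqref{init} Problem~(P).

Case (TF) is the thin-film equation. Here $u$ is the height of a viscous
liquid layer driven by surface tension over a flat solid, so that two is the
physical space dimension. The exponent $n$ encodes the condition satisfied
by the fluid at the solid. The classical no-slip condition gives
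\begin{equation}\label{noslip}
  u_t+\dive(u^3\nabla\Delta u)=0,
\end{equation}
which is our main object; Navier slip leads to $n=2$, and Darcy's law to $n=1$
(see \cite{My} for a survey of the models).
Case (CH) is the Cahn-Hilliard system
\[
  u_t=\dive(\rho(u)\nabla w),\qquad
  w=-\Delta u+\vartheta\log\frac{1+u}{1-u}-\lambda u,
\]
with Flory-Huggins potential and a mobility that vanishes in the pure phases.

In one space dimension, the theory of weak solutions was founded by Bernis and
Friedman \cite{BF} and developed in \cite{BBD}, \cite{BP}. There, the
$H^1$-bound given by the energy makes solutions H\"older continuous, and this fact
underlies the study of their positivity (see \cite{KB} for a recent discussion).
In higher dimensions, weak solutions were constructed by Gr\"un \cite{G95}, \cite{G04},
Elliott and Garcke \cite{EG}, and Dal Passo, Garcke and Gr\"un \cite{DGG}.
In two dimensions, however, $H^1$ just fails to embed into $L^\infty$,
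and no maximum principle is available. For a long time it was not even known
whether the height of the film remains bounded.

The closest result to ours is due to Cornalba, Fischer and
Maringov\'a Kokavcov\'a \cite{CFM}. By a local hole-filling argument, they proved
H\"older continuity of energy-dissipating solutions in two dimensions
for $2-\sqrt{4/5}<n<3$. This is the range in which Gr\"un \cite{G01}
extended to two dimensions the inequality of Bernis \cite{Be},
\begin{equation}\label{bernis}
  \io u^{n-4}|\nabla u|^6\le c\io u^n|\nabla\Delta u|^2 .
\end{equation}
The range contains neither $n=3$ nor $n=1$. At $n=3$
inequality \eqref{bernis} is false, already in one dimension, because a droplet with
nonzero contact angle can be approximated by positive functions with arbitrarily small
dissipation. This reflects the no-slip paradox of Huh and Scriven \cite{HS}.
For (CH) the bound $|u|\le1$ is part of the existence theory \cite{EG},
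but, as far as we know, continuity in two dimensions has not been proved.
We refer to \cite{CGGG} for nondegenerate mobilities, and to \cite{CGR} for
weak solutions when a degenerate mobility is coupled with a singular gradient energy.

In this paper we settle the boundedness and continuity problem for
the entropy class of solutions to \eqref{noslip}. We also obtain
H\"older continuity for (TF) with $1/2<n<3$ and for (CH). Finally,
we show that solutions to \eqref{noslip} with $u_0^{-3/2}\in L^1(\Omega)$ are strictly
positive on an open set of times of full measure. Positivity for almost
every time was obtained in \cite{DGG} for $n>3$.

Our approach has two ingredients. The first one resembles an estimate of
Schimperna and Paw\l ow \cite{SP}. For a Cahn-Hilliard equation with singular diffusion,
they pass to a logarithmic variable and use the integration by parts formula of
\cite{DGG} with a weight that is a negative power of this variable. The derivative of
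the weight produces the coercive term, and the outcome is an estimate at fixed time in
terms of the dissipation. We work with a formula containing two
more derivatives, with a weight behaving like $u/\log(e+u/\eps)$. At $n=3$ it gives
\eqref{bernis} with a constant of order $Y^2$, where $Y=\log(e+\|u\|_{H^2})$.
The companion terms with second derivatives lose only one power of $Y$,
and this difference is essential. (Logarithmic corrections at $n=3$ are familiar from
one-dimensional spreading, cf.~\cite{GO}; our choice of $\eps$ is in the spirit of \cite{BG}.)

In \cite{SP} the dissipation is bounded at every positive time thanks to convexity of the
energy. That argument needs a constant mobility. Our second ingredient
replaces it. We write the convexity inequality for the Dirichlet integral
between two times, and truncate it to the region where the two mobilities are comparable.
It follows that the energy dissipated in $(t-2^{-j},t)$ is at most $Cj^{5/6}$ times
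a weighted average of what is dissipated at distance about $2^{-j}$ from $t$.
As $\sum j^{-5/6}$ diverges, Widman's hole-filling iteration \cite{Wi},
applied in the time variable alone, yields a decay rate. In two dimensions
this rate implies continuity. No local energy inequality is needed.

The paper is organized as follows. Section~\ref{sec:not} contains the definitions
and the statements. In Section~\ref{sec:ex} we check that the usual
approximation produces solutions in our class. The two ingredients
just described are established in Section~\ref{sec:apriori}, and the main
theorems are proved in Section~\ref{sec:weak}.


\section{Notation and main results}
\label{sec:not}

We set $H:=L^2(\Omega)$, with norm $\|\cdot\|$, $V:=H^1(\Omega)$,
$H^k:=H^k(\Omega)$, $Q:=(0,T)\times\Omega$, and
\[
  \calE(z):=\frac12\|\nabla z\|^2 .
\]
Either (TF) or (CH) is assumed throughout. In both cases $|\rho'|\le1$ in $I$.
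The letters $c$ and $\kappa$ denote positive constants, large and small respectively,
which may change from line to line. Unless otherwise stated, they depend only on
$n$, $\lambda$ and $\vartheta$. We fix a smooth nondecreasing function $\chi$ with
$\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,+\infty)$.

A function $z\in H^2$ with values in $\overline I$ is continuous, so that
$\Omega_z:=\{x\in\Omega:z(x)\in I\}$ is open. Moreover, $\nabla z$ and $D^2z$ vanish
a.e.~outside $\Omega_z$. We call $z$ {\sl admissible}\/ if, in addition,
$z\in H^3_{\rm loc}(\Omega_z)$ and
\[
  D(z):=\iz\rho(z)^n|\nabla\Delta z|^2<+\infty .
\]

\begin{defi}\label{def:weak}
 A weak solution to Problem~{\rm (P)} is a function
 \begin{equation}\label{reg}
   u\in C([0,T];H)\cap L^\infty(0,T;V)\cap L^2(0,T;H^2),\qquad u(0)=u_0,
 \end{equation}
 with the following properties.

 {\rm (i)} For a.e.~$t$, $u(t)$ is admissible. The field $G$, equal to
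 $\rho(u)^{n/2}\nabla\Delta u$ where $u\in I$ and to $0$ elsewhere, belongs to $L^2(Q)$.

 {\rm (ii)} In the sense of distributions,
 \begin{equation}\label{eqw}
   u_t+\dive J=0,\qquad J:=\rho(u)^{n/2}G+\big(\lambda\rho(u)^n-\vartheta\big)\nabla u .
 \end{equation}

 {\rm (iii)} For a.e.~$s\in(0,T)$ and all $t\in(s,T]$,
 \begin{equation}\label{energy}
   \calE(u(t))+\frac12\int_s^tD(u)\le\calE(u(s))+\lambda^2\int_s^t\calE(u).
 \end{equation}
\end{defi}

\noindent
In case (TF), condition \eqref{energy} is implied by the usual energy inequality.
The $H^2$-regularity in \eqref{reg} is the one given by the entropy estimate.
For a weak solution we put
\[
  K:=\|u\|_{L^\infty(0,T;V)}+\|u\|_{L^2(0,T;H^2)}+\|G\|_{L^2(Q)} .
\]
Since $V\subset L^q(\Omega)$ for all finite $q$, the flux $J$ is bounded in
$L^2(0,T;L^{3/2}(\Omega))$ in terms of $K$ and $T$.

Let $r_*:=1$ in case (TF) and $r_*:=0$ in case (CH). The entropy density
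$\Phi:\overline I\to[0,+\infty]$ is defined by $\Phi''=\rho^{-n}$,
$\Phi(r_*)=\Phi'(r_*)=0$. The next statement is essentially contained
in \cite{G95}, \cite{EG}.

\begin{prop}\label{prop:ex}
 Let $u_0\in V$ take values in $\overline I$, and let $\Phi(u_0)\in L^1(\Omega)$.
 Then Problem~{\rm (P)} has a weak solution, with $K$ bounded in terms of
 $T$, $\|u_0\|_V$ and $\|\Phi(u_0)\|_{L^1(\Omega)}$.
\end{prop}

\noindent
The condition on $\Phi(u_0)$ is automatically satisfied if $n<2$.
For $n=3$ it means that $1/u_0$ is summable. Our main result applies to every weak
solution, however it was constructed.

\begin{teor}\label{teo:main}
 Assume {\rm (TF)} or {\rm (CH)}, and set $\alpha:=1/6$ if $n=3$ and $\alpha:=1$ otherwise.
 Let $u$ be a weak solution to Problem~{\rm (P)}, and let $\tau\in(0,T)$. Then
 \[
   u\in C([\tau,T]\times\Omega)\cap C([\tau,T];V).
 \]
 Moreover, there exist $C,\kappa>0$, depending only on $K$, $\tau$, $T$, $n$, $\lambda$, $\vartheta$,
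 such that $|u|\le C$ in $[\tau,T]\times\Omega$ and
 \begin{equation}\label{modulus}
   |u(t,x)-u(t',x')|\le C\exp\big(-\kappa|\log r|^\alpha\big)
 \end{equation}
 whenever $t,t'\in[\tau,T]$ and $0<r:=|t-t'|+|x-x'|\le1/2$.
 In particular, $u$ is H\"older continuous in $[\tau,T]\times\Omega$ if $n<3$.
\end{teor}

\noindent
For the no-slip equation we also have a separation property.

\begin{teor}\label{teo:sep}
 Assume {\rm (TF)} with $n=3$, and let $S_0:=\io u_0^{-3/2}<+\infty$.
 Then every weak solution satisfies
 \begin{equation}\label{harnack}
   \int_0^T\Big(\log\frac{\max_\Omega u(t)}{\min_\Omega u(t)}\Big)^2\,{\rm d}t\le c\,S_0^2 .
 \end{equation}
 The set $\mathcal R:=\{t\in(0,T):\min_\Omega u(t)>0\}$ is open and has full measure.
 For every compact $\mathcal K\subset\mathcal R$, $u$ is bounded away from zero
 on $\mathcal K\times\Omega$.
\end{teor}

\begin{osse}
 By Theorem~\ref{teo:main}, the set $\{(t,x)\in Q:u(t,x)\in I\}$ is open.
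 On it, \eqref{eq} is locally uniformly parabolic with continuous coefficients,
 so that the usual interior regularity theory becomes applicable.
\end{osse}

\begin{osse}
 The $H^2$-condition in \eqref{reg} cannot simply be dropped.
 In case (TF), consider a sum of droplets with disjoint supports,
 $u=\sum_kk^{-1}(1-|x-x_k|^2/r_k^2)_+$. It is a stationary solution with $G=0$,
 and its energy is finite and independent of the radii $r_k$.
 If these tend to zero fast enough, $u$ violates any prescribed modulus of continuity.
\end{osse}

\begin{osse}
 We do not claim that $\alpha=1/6$ is optimal, and Theorem~\ref{teo:sep}
 does not exclude that $u$ vanishes at exceptional times. The exponents $n>3$
 and $n\le1/2$ are not covered. For (TF) with $2-\sqrt{4/5}<n<3$, H\"older continuity
 is due to \cite{CFM}, and we only give a different proof for our class of solutions.
\end{osse}


\section{Existence of weak solutions}
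\label{sec:ex}

We prove Proposition~\ref{prop:ex} by the scheme of \cite{G95}, \cite{EG}. Our
purpose is to verify (i) and (iii) in the form required above.
Extend $\rho$ by zero outside $I$ and, for $\eps\in(0,1/2)$, set
\[
  M_\eps:=\eps+\min\{\rho^n,1/\eps\},\qquad
  \Phi_\eps'':=1/M_\eps,\qquad \Phi_\eps(r_*)=\Phi_\eps'(r_*)=0 .
\]
Replace $\rho^n$ with $M_\eps$ in \eqref{eq}. As $M_\eps$ is continuous and lies between two
positive constants, the Fourier-Galerkin method gives a solution
$u_\eps\in L^2(0,T;H^3)\cap H^1(0,T;V')$ with constant mean value.
Put $G_\eps:=M_\eps(u_\eps)^{1/2}\nabla\Delta u_\eps$.
We test by $-\Delta u_\eps$ and by $\Phi_\eps'(u_\eps)$. Since $M_\eps\le1$
in case (CH), and $\lambda=0$ in case (TF), we get
\begin{align}\label{eneps}
  & \ddt\calE(u_\eps)+\frac12\|G_\eps\|^2\le\lambda^2\calE(u_\eps),\\
 \label{enteps}
  & \ddt\io\Phi_\eps(u_\eps)+\|\Delta u_\eps\|^2\le2\lambda\calE(u_\eps).
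\end{align}
We have $\Phi_\eps(r)\le\Phi(r)+(r-r_*)^2$ in $\overline I$. Hence $u_\eps$ is bounded in
$L^\infty(0,T;V)\cap L^2(0,T;H^2)$, $G_\eps$ is bounded in $L^2(Q)$, and the fluxes
are bounded in $L^2(0,T;L^{3/2}(\Omega))$. By the Aubin-Lions lemma, along a subsequence,
\[
  u_\eps\to u\ \text{ in }C([0,T];H)\cap L^2(0,T;V),\qquad
  \Delta u_\eps\rightharpoonup\Delta u,\quad G_\eps\rightharpoonup\widetilde G\ \text{ in }L^2(Q).
\]
We may also assume that $u_\eps\to u$ a.e.~in $Q$ and that $u_\eps(s)\to u(s)$ in $V$
for a.e.~$s$. Since $\Phi_\eps(r)\ge\dist(r,I)^2/(2\eps)$, the limit takes values in $\overline I$.
Moreover, $M_\eps(u_\eps)^{1/2}\to\rho(u)^{n/2}$ in $L^q(Q)$ for all finite $q$.
Thus \eqref{eqw} holds with $\widetilde G$ in place of $G$.

To identify $\widetilde G$, take $\zeta\in C_c^\infty(I)$ and write
\[
  \nabla\big(\zeta(u_\eps)\Delta u_\eps\big)
   =\zeta'(u_\eps)\nabla u_\eps\,\Delta u_\eps+\zeta(u_\eps)M_\eps(u_\eps)^{-1/2}G_\eps .
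\]
Each product has one factor converging strongly and one converging weakly in $L^2(Q)$,
so the identity passes to the limit. We use it for a sequence of functions $\zeta$ equal
to $1$ on intervals exhausting $I$. For a.e.~$t$ we find
$\nabla\Delta u(t)=\rho(u(t))^{-n/2}\widetilde G(t)$ in $\Omega_{u(t)}$.
By elliptic regularity $u(t)$ is admissible, and $G=\widetilde G$ where $u\in I$.
This proves (i) and (ii). Finally, (iii) follows by integrating \eqref{eneps}
over $(s,t)$ and using weak lower semicontinuity. \qed


\section{A priori estimates}
\label{sec:apriori}

In this section $z$ is an admissible function. We write $p:=|\nabla z|$, and $\rho$ without
an argument stands for $\rho(z)$. The quantities to be estimated are
\begin{align*}
  A(z)&:=\iz\rho^{n-4}p^6,\\
  B(z)&:=\iz\big(\rho^{n-2}p^2|D^2z|^2+\rho^{n-1}|\Delta z|^3\big),\\
  R(z)&:=\sup_{\Lambda>0}\ \Lambda\int_{\Omega_z\cap\{\rho^{n-4}p^4>\Lambda\}}p^2 .
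\end{align*}

\begin{prop}\label{prop:ell}
 Set $Y(z):=\log(e+\|z\|_{H^2})$ if $n=3$, and $Y(z):=1$ otherwise.
 Then every admissible function satisfies
 \begin{equation}\label{ell}
   A\le cY^2(1+D),\qquad B\le cY(1+D),\qquad R\le cY^{3/2}(1+D).
 \end{equation}
\end{prop}

\noindent
The proof occupies the next four steps.

\smallskip

\noindent
{\bf Integration by parts.}~~%
We start with an observation of Lions and Villani \cite{LV}.
If $0\le U\in H^2$, integrating $\dive\big(|\nabla U|^2\nabla U/(U+\delta)\big)$ over $\Omega$ gives
\[
  \io\frac{|\nabla U|^4}{(U+\delta)^2}\le c\io\frac{|\nabla U|^2}{U+\delta}|D^2U| .
\]
We take $U=z$ in case (TF) and $U=1\pm z$ in case (CH).
Using the Cauchy-Schwarz inequality and letting $\delta\searrow0$, we obtain
\begin{equation}\label{LV}
  \iz\rho^{-2}p^4\le c\|z\|_{H^2}^2 .
\end{equation}
Since $\|p\|_{L^q(\Omega)}\le c_q\|z\|_{H^2}$ for all finite $q$, H\"older's inequality yields
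\begin{equation}\label{rough}
  \iz\rho^{\nu-4}p^6\le c_\nu\|z\|_{H^2}^{\nu+2},\qquad 2<\nu<4 .
\end{equation}

Where $p\ne0$, we denote by $z_{11}$, $z_{12}$, $z_{22}$ the entries of $D^2z$ in
an orthonormal basis whose first vector is $\nabla z/p$. We introduce the quadratic form
\[
  q_\beta(X_1,X_2,X_3):=3X_1^2+4\beta X_1X_2+X_2^2+4(1-\beta)X_3^2,
\]
which is positive definite, uniformly for $\beta\in[1/5,3/5]$.
As in the systematic method of \cite{JM}, we keep all the
available integrations by parts, with free coefficients.

\begin{lemm}\label{lem:parts}
 Let $m,k$ be locally Lipschitz on $\overline I$ and vanish near $\partial I$,
 and let $\beta\in\RR$. Then, with $m,k$ and their derivatives evaluated at $z$,
 \begin{align}\nonumber
   -\iz m\,p^2\nabla z\cdot\nabla\Delta z
    =\iz\Big(&m\,p^2q_\beta(z_{11},z_{22},z_{12})+m'p^4(z_{11}+\beta z_{22})\\
  \label{parts}
    &+k\,p^4(5z_{11}+z_{22})+k'p^6\Big).
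 \end{align}
\end{lemm}

\begin{proof}
The field $Z:=m(z)p^2\nabla z$ belongs to $H^1$ and has compact support
in $\Omega_z$, where $z$ is locally of class $H^3\subset C^1$.
Hence the left hand side equals both $\io DZ:D^2z$ and $\io\dive Z\,\Delta z$. We have
\begin{align*}
  DZ:D^2z&=m\,p^2(3z_{11}^2+4z_{12}^2+z_{22}^2)+m'p^4z_{11},\\
  \dive Z\,\Delta z&=\big(m\,p^2(3z_{11}+z_{22})+m'p^4\big)(z_{11}+z_{22}).
\end{align*}
Combining these with coefficients $1-\beta$ and $\beta$ gives the first line
of \eqref{parts}. The second line is the integral of $\dive(k(z)p^4\nabla z)$, which is zero.
\end{proof}

\noindent
{\bf Logarithmic entropy estimate for $n=3$.}~~%
We set $\eps:=(1+\|z\|_{H^2})^{-9}$ and
\begin{equation}\label{defim}
  \ell(r):=\log\Big(e+\frac r\eps\Big),\qquad m(r):=\int_0^r\frac{{\rm d}y}{\ell(y)} .
\end{equation}
For $0<y\le r$ we have $\ell(y)\le\ell(r)\le\ell(y)(1+\log(r/y))$. Therefore
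\begin{equation}\label{mprop}
  \frac r{\ell(r)}\le m(r)\le\frac{2r}{\ell(r)},\qquad
  -m''(r)=\frac1{(e\eps+r)\ell(r)^2}.
\end{equation}
We apply Lemma~\ref{lem:parts} to $m_\delta(r):=\chi(r/\delta)m(r)$, with
$\beta=1/5$ and $k=-m_\delta'/5$. The terms that are linear in $D^2z$ cancel, and
we are left with
\begin{equation}\label{ent}
  \iz m_\delta\,p^2q_{1/5}(z_{11},z_{22},z_{12})-\frac15\iz m_\delta''\,p^6
   =-\iz m_\delta\,p^2\nabla z\cdot\nabla\Delta z .
\end{equation}
By \eqref{rough}, $p^6/z$ is summable on $\Omega_z$. Since $|m_\delta''(r)|\le c/r$
and $m_\delta(r)\le r$, we can let $\delta\searrow0$. We use monotone convergence in the first
integral and dominated convergence in the other two. Put
\[
  S:=\iz\frac{p^6}{z\,\ell(z)^2}<+\infty .
\]
On account of \eqref{mprop}, and since $e\eps+z\le4z$ where $z\ge\eps$, we arrive at
\[
  \kappa\iz\frac z{\ell(z)}\,p^2|D^2z|^2+\frac S{20}
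   \le2D^{1/2}S^{1/2}+\frac1{20}\int_{\{0<z<\eps\}}\frac{p^6}z .
\]
By \eqref{rough} with $\nu=5/2$, the last integral is at most
$c\,\eps^{1/2}\|z\|_{H^2}^{9/2}\le c$. Thus the left hand side is at most $c(1+D)$.
As $\|z\|_{L^\infty(\Omega)}\le c\|z\|_{H^2}$, we have $\ell(z)\le cY$, whence
\begin{equation}\label{AB3}
  A\le cY^2(1+D),\qquad \iz z\,p^2|D^2z|^2\le cY(1+D).
\end{equation}

\smallskip

\noindent
{\bf Entropy estimate for $n<3$.}~~%
Let $n\le\nu\le\max\{n,2\}$, and set
\[
  \gamma:=\frac{3-\nu}5\in\Big(0,\frac12\Big),\qquad
  \beta:=\frac{1+\gamma}{5(1-\gamma)}\in\Big(\frac15,\frac35\Big),\qquad
  \mu:=-\frac{1+\gamma}5 .
\]
For all $X\in\RR^3$, expanding both sides shows that
\begin{align}\nonumber
  &q_\beta(X)+(\nu-2)(X_1+\beta X_2)+\mu(5X_1+X_2+\nu-3)\\
 \label{algebra}
  &\qquad=q_\beta(X_1-\gamma,X_2,X_3)+\gamma(1-2\gamma)\ge\kappa(1+|X|^2),
\end{align}
with $\kappa$ independent of $\nu$.

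Let $\eta:[0,+\infty)\to[0,1]$ be Lipschitz and vanish near $0$.
As before, let $U=z$ in case (TF) and $U=1\pm z$ in case (CH).
We write \eqref{parts} for the function $U$, with
$m=\eta(\rho)^2U^{\nu-2}$ and $k=\mu\,\eta(\rho)^2U^{\nu-3}$. Then we use
\eqref{algebra} with $X=Up^{-2}(U_{11},U_{22},U_{12})$. This gives
\begin{align*}
  &\kappa\iz\eta^2\big(U^{\nu-4}p^6+U^{\nu-2}p^2|D^2z|^2\big)\\
  &\qquad\le\iz\eta^2U^{\nu-2}p^3|\nabla\Delta z|
   +c\iz\eta|\eta'|\big(U^{\nu-3}p^6+U^{\nu-2}p^4|D^2z|\big).
\end{align*}
The last term is at most half of the left hand side plus $c\iz|\eta'|^2U^{\nu-2}p^6$.
In case (CH) we add the inequalities for the two choices of $U$. Here $\nu\le2$, so that
$(1+z)^a+(1-z)^a$ is comparable with $\rho^a$ for $a=\nu-2$ and $a=\nu-4$.
In both cases, a second application of Young's inequality leads to
\begin{equation}\label{etaest}
  \iz\eta^2\big(\rho^{\nu-4}p^6+\rho^{\nu-2}p^2|D^2z|^2\big)
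   \le c_*\iz\rho^\nu|\nabla\Delta z|^2+c_*\iz|\rho\,\eta'(\rho)|^2\rho^{\nu-4}p^6,
\end{equation}
with $c_*$ independent of $\nu$ and $\eta$. The first integral on the right is
finite, because $\rho$ is bounded and $\nu\ge n$.

To remove the cutoff, fix $\sigma\in(0,1/4)$ with $4c_*\sigma^2\le1$,
and suppose that
\begin{equation}\label{induct}
  \iz\rho^{\nu+2\sigma-4}p^6<+\infty .
\end{equation}
For $\eta(r)=\chi(r/\delta)\min\{1,r/\eps\}^\sigma$, with $\delta,\eps>0$, we have
\[
  |r\eta'(r)|^2\le2\sigma^2\eta(r)^2+c\,(r/\eps)^{2\sigma}\,{\bf 1}_{[\delta,2\delta]}(r).
\]
In \eqref{etaest}, the contribution of the first term is absorbed by the left hand side.
That of the second one vanishes as $\delta\searrow0$, by \eqref{induct}.
Letting then $\eps\searrow0$, we get
\begin{equation}\label{ABn}
  \iz\big(\rho^{\nu-4}p^6+\rho^{\nu-2}p^2|D^2z|^2\big)\le2c_*\iz\rho^\nu|\nabla\Delta z|^2 .
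\end{equation}
By \eqref{rough}, condition \eqref{induct} holds for $\nu=\max\{n,2\}$.
Moreover, \eqref{ABn} for a given $\nu$ implies \eqref{induct} for $\max\{n,\nu-2\sigma\}$.
After finitely many steps we obtain \eqref{ABn} for $\nu=n$.

\smallskip

\noindent
{\bf Estimate of the remaining terms.}~~%
So far we have bounded $A$ and the first part of $B$. For any $n$, we integrate
$\dive\big(\chi(\rho/\delta)\rho^{n-1}|\Delta z|\Delta z\,\nabla z\big)$ over $\Omega$. Since
\begin{equation}\label{cutoff}
  |\nabla\chi(\rho/\delta)|\le c\,\frac p\rho\,{\bf 1}_{\{\delta\le\rho\le2\delta\}},
\end{equation}
in the limit $\delta\searrow0$ we find
\begin{align*}
  \iz\rho^{n-1}|\Delta z|^3
   &\le c\iz\rho^{n-2}p^2|\Delta z|^2+2\iz\rho^{n-1}p\,|\Delta z||\nabla\Delta z|\\
   &\le c\iz\rho^{n-2}p^2|D^2z|^2+D .
\end{align*}
This completes the bound for $B$.

If $n<3$, the bound for $R$ follows from $R\le A$. If $n=3$, we integrate the divergence of
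the $W^{1,1}$-field $\min\{p^4,\Lambda z\}\nabla z$. It equals
$\Lambda p^2+\Lambda z\Delta z$ on $\{p^4>\Lambda z\}$, and $p^4(5z_{11}+z_{22})$
a.e.~elsewhere. Consequently, by \eqref{AB3},
\[
  \Lambda\int_{\{p^4>\Lambda z\}}p^2\le c\io p^4|D^2z|
   \le cA^{1/2}\Big(\iz z\,p^2|D^2z|^2\Big)^{1/2}\le cY^{3/2}(1+D).
\]
Proposition~\ref{prop:ell} is proved. \qed

\smallskip

\noindent
{\bf Truncated convexity inequality.}~~%
Let now $u$ be a weak solution. We abbreviate $A(u(t))$ to $A(t)$, and likewise
for $B$, $R$, $D$, $Y$ and $\calE$. We can write $J=\rho(u)^{n/2}F$, where
\[
  F:=G+\big(\lambda\rho(u)^{n/2}-\vartheta\rho(u)^{-n/2}\big)\nabla u\quad\text{where }u\in I,
\]
and $F:=0$ elsewhere. In case (TF) we have $F=G$. In case (CH), H\"older's inequality gives
$\|F-G\|^2\le c\int_{\Omega_u}|\nabla u|^2/\rho(u)\le cA^{1/3}$. Hence, in both cases,
\begin{equation}\label{estF}
  \|F(t)\|^2\le c\,(1+D(t))\quad\text{for a.e. }t .
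\end{equation}

\begin{prop}\label{prop:two}
 Let $0<s<t\le T$, with $u(s)$ admissible, and set
 \[
   L_1:=\int_s^t\|F\|,\qquad L_2:=\int_s^t\|F\|\,A^{1/6}.
 \]
 Then, for every $\Lambda>0$,
 \begin{align}\nonumber
   &\calE(s)-\calE(t)+\frac14\|\nabla(u(t)-u(s))\|^2\\
  \label{two}
   &\quad\le c\Big((D(s)+B(s))^{1/2}L_1+B(s)^{1/3}L_2
     +\frac{R(s)}\Lambda+\Lambda L_1^2+\Lambda^{1/2}L_2^{3/2}\Big).
 \end{align}
\end{prop}

\begin{proof}
We put $z:=u(s)$ and keep the notation $p=|\nabla z|$, $\rho=\rho(z)$. On $\Omega_z$
we consider the relative increment
\[
  \xi:=\frac{u-z}\rho .
\]
Since the function $\rho(\cdot)$ is $1$-Lipschitz, on the set $\{|\xi|\le1/2\}$ we have
\begin{equation}\label{compare}
  \frac\rho2\le\rho(u)\le\frac{3\rho}2,\qquad |J|\le c\rho^{n/2}|F|,\qquad
  |\nabla\xi|\le c\,\frac{p+|\nabla u|}\rho .
\end{equation}

{\sl Step 1: a chain rule.}\/ Let $\theta\in C^\infty(\RR)$ satisfy $\theta(0)=0$ and
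$\theta'=0$ outside $(-1/2,1/2)$. If $f\in V$ has compact support in $\Omega_z$, then
\begin{equation}\label{chain}
  \iz f\,\theta(\xi(t))=\int_s^t\!\!\iz J\cdot\nabla\Big(\frac{f\,\theta'(\xi)}\rho\Big).
\end{equation}
For smooth $f$, this follows by mollifying \eqref{eqw} in space. Indeed, $z$ is of class $C^1$ near the
support of $f$, and the mollifications of $J$ and $\nabla u$ converge in
$L^2(0,T;L^{3/2}(\Omega))$ and $L^2(0,T;L^3(\Omega))$, respectively.
The general case follows by density. To see this, note that $J$ is square summable on $\{|\xi|\le1/2\}$,
that $V\subset L^4(\Omega)$, and that $\nabla u\in L^2(0,T;L^4(\Omega))$.

Let now $f\in H^1_{\rm loc}(\Omega_z)\cap L^1(\Omega_z)$. We apply \eqref{chain} to
$\chi(\rho/\delta)f$, use \eqref{cutoff} and \eqref{compare}, and let $\delta\searrow0$.
With $\Theta:=|\theta'|+|\theta''|$, we obtain
\begin{equation}\label{chain2}
  \Big|\iz f\,\theta(\xi(t))\Big|
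   \le c\int_s^t\!\!\iz|F|\,\Theta(\xi)
    \Big(\rho^{\frac n2-1}|\nabla f|+\rho^{\frac n2-2}|f|\,(p+|\nabla u|)\Big).
\end{equation}

{\sl Step 2: the region where the mobilities are comparable.}\/
We fix $\theta$ as above, with $\theta(y)=y$ for $|y|\le1/4$. We also fix $\psi:=\psi_0^4$,
where $\psi_0:\RR\to[0,1]$ is smooth, $\psi_0(0)=0$, and $\psi_0(y)=1$ for $|y|\ge1/4$. Then
\begin{equation}\label{psi}
  |\psi'|+|\psi''|\le c\,\psi^{1/2}\le c\,\psi^{1/3}.
\end{equation}
We set
\[
  W:=\sup_{t'\in[s,t]}\iz p^2\psi(\xi(t'))\le\|p\|^2<+\infty .
\]
At time $t$ we have $u(t)\in V$, and on $\Omega_z$
\[
  \nabla\big(\rho\,\theta(\xi)\big)=\theta'(\xi)\nabla(u-z)
   +\big(\theta(\xi)-\xi\theta'(\xi)\big)\rho'(z)\nabla z .
\]
This equals $\nabla(u-z)$ where $|\xi|\le1/4$. Elsewhere $\psi(\xi)=1$,
and its modulus is at most $c(p+|\nabla(u-z)|)$. Furthermore,
\[
  \iz\rho\,\theta(\xi)\Delta z=-\iz\nabla z\cdot\nabla\big(\rho\,\theta(\xi)\big),
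\]
as one sees by inserting $\chi(\rho/\delta)$: by \eqref{cutoff}, the error is at most
$c\int_{\{\delta\le\rho\le2\delta\}}p^2$, which tends to zero. Therefore
\begin{align*}
  \calE(s)-\calE(t)+\frac12\|\nabla(u(t)-z)\|^2&=-\iz\nabla z\cdot\nabla(u(t)-z)\\
   &\le\iz\rho\,\theta(\xi(t))\Delta z+cW+cW^{1/2}\|\nabla(u(t)-z)\|,
\end{align*}
and so
\begin{equation}\label{step2}
  \calE(s)-\calE(t)+\frac14\|\nabla(u(t)-z)\|^2\le\iz\rho\,\theta(\xi(t))\Delta z+cW .
\end{equation}

To estimate the integral, we take $f=\rho\Delta z$ in \eqref{chain2}.
The last factor in \eqref{chain2} is then at most
\[
  \rho^{n/2}|\nabla\Delta z|+2\rho^{n/2-1}p\,|\Delta z|+\rho^{n/2-1}|\Delta z||\nabla u| .
\]
The first two terms have $L^2$-norm at most $c(D(s)+B(s))^{1/2}$. For the third one,
H\"older's inequality and \eqref{compare} give, at a.e.~time $t'$,
\[
  \int_{\{|\xi|\le1/2\}}\rho^{n-2}|\Delta z|^2|\nabla u|^2\le cB(s)^{2/3}A(t')^{1/3}.
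\]
Hence
\begin{equation}\label{step2b}
  \iz\rho\,\theta(\xi(t))\Delta z\le c\,(D(s)+B(s))^{1/2}L_1+cB(s)^{1/3}L_2 .
\end{equation}

{\sl Step 3: estimate of $W$.}\/ We now choose $f:=\min\{p^2,\Lambda^{1/2}\rho^{2-n/2}\}$.
It satisfies
\[
  \iz(p^2-f)\le\frac{R(s)}\Lambda,\qquad \rho^{n-4}f^2\le\Lambda,\qquad
  |\nabla f|\le2p\,|D^2z|+c\,\frac{fp}\rho .
\]
At a.e.~time $t'\in(s,t)$ we thus have
\[
  \iz\rho^{n-4}f^2p^2\psi(\xi)\le\Lambda W
\]
and, by H\"older's inequality and \eqref{compare},
\[
  \int_{\{|\xi|\le1/2\}}\rho^{n-4}f^2|\nabla u|^2\psi(\xi)^{2/3}
   \le c\Big(\iz\rho^{n-4}f^3\psi(\xi)\Big)^{2/3}A(t')^{1/3}
   \le c\,(\Lambda W)^{2/3}A(t')^{1/3}.
\]
We apply \eqref{chain2} with $\psi$ in place of $\theta$ and with an arbitrary final time
in $[s,t]$. In view of \eqref{psi}, we get
\[
  W\le\frac{R(s)}\Lambda+cB(s)^{1/2}L_1+c\,(\Lambda W)^{1/2}L_1+c\,(\Lambda W)^{1/3}L_2 .
\]
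Young's inequality then yields
\[
  W\le c\Big(\frac{R(s)}\Lambda+B(s)^{1/2}L_1+\Lambda L_1^2+\Lambda^{1/2}L_2^{3/2}\Big).
\]
Together with \eqref{step2} and \eqref{step2b}, this proves \eqref{two}.
\end{proof}


\section{Continuity and separation of weak solutions}
\label{sec:weak}

We first prove Theorem~\ref{teo:main}. In this proof the constants $C$ and $\kappa$ may
also depend on $K$, $\tau$ and $T$. They do not depend on the time $t\in[\tau,T]$ or on the
index $j$ below.

\smallskip

\noindent
{\bf Decay of the dissipation.}~~%
We fix $t\in[\tau,T]$. For $j\ge0$ we set
\[
  \tau_j:=2^{-j}\tau,\qquad \calT_j:=(t-\tau_j,t-\tau_{j+1}),
\]
and
\[
  d_j:=\int_{\calT_j}(1+D),\qquad
  b_j:=\sum_{i\ge j}2^{-(i-j)/4}d_i,\qquad
  e_j:=\sum_{i\ge j}b_i .
\]
Exchanging the order of summation in $e_j$, we see that
\begin{equation}\label{seq}
  \frac{\tau_j}2\le d_j\le b_j=e_j-e_{j+1},\qquad e_j\le c\sum_{i\ge j}d_i\le C .
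\end{equation}
We also put $N_j:=j+1$ if $n=3$, and $N_j:=1$ otherwise.

By Chebyshev's inequality there exists $s_j\in\calT_j$ such that $u(s_j)$ is admissible,
\eqref{energy} holds with $s=s_j$, and
\begin{equation}\label{good}
  1+D(s_j)\le\frac{8d_j}{\tau_j},\qquad \|u(s_j)\|_{H^2}^2\le\frac{8K^2}{\tau_j}.
\end{equation}
In particular $Y(s_j)\le CN_j$, and Proposition~\ref{prop:ell} gives
\begin{equation}\label{atsj}
  D(s_j)+B(s_j)\le CN_j\frac{b_j}{\tau_j},\qquad R(s_j)\le CN_j^{3/2}\frac{b_j}{\tau_j}.
\end{equation}

Next, we estimate $L_1$ and $L_2$ on the interval $(s_j,t)$.
By \eqref{estF} and the Cauchy-Schwarz inequality,
\begin{equation}\label{L1}
  L_1\le c\sum_{i\ge j}(\tau_id_i)^{1/2}\le c\,(\tau_jb_j)^{1/2}.
\end{equation}
Jensen's inequality gives $\int_{\calT_i}Y\le C\tau_iN_i$. Moreover,
$N_i\le(1+i-j)N_j$ for $i\ge j$. Using \eqref{ell}, \eqref{estF}, and H\"older's inequality
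for integrals and for sums, we infer
\begin{align}\nonumber
  L_2&\le c\int_{s_j}^t(1+D)^{2/3}Y^{1/3}\le C\sum_{i\ge j}d_i^{2/3}(\tau_iN_i)^{1/3}\\
 \label{L2}
   &\le C(\tau_jN_j)^{1/3}b_j^{2/3}\Big(\sum_{l\ge0}2^{-l/2}(1+l)\Big)^{1/3}
    \le C(\tau_jN_j)^{1/3}b_j^{2/3}.
\end{align}

We now apply Proposition~\ref{prop:two} with $s=s_j$ and $\Lambda=N_j^{2/3}/\tau_j$.
By \eqref{atsj}-\eqref{L2}, the five terms on the right hand side of \eqref{two}
are bounded by $Cb_j$ times
\[
  N_j^{1/2},\qquad N_j^{2/3},\qquad N_j^{5/6},\qquad N_j^{2/3},\qquad N_j^{5/6},
\]
respectively. On the other hand, \eqref{energy} implies
\[
  \sum_{i>j}d_i\le2\big(\calE(s_j)-\calE(t)\big)+C\tau_j .
\]
Recalling \eqref{seq}, we conclude that
\begin{equation}\label{hole}
  e_j+\|\nabla(u(t)-u(s_j))\|^2\le C_1N_j^{5/6}(e_j-e_{j+1})
\end{equation}
for some $C_1>1$. Hence $e_{j+1}\le\big(1-C_1^{-1}N_j^{-5/6}\big)e_j$.
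As $\sum_{i<j}N_i^{-5/6}\ge j^\alpha$, we have $e_j\le C\exp(-j^\alpha/C_1)$.
Substituting this into the right hand side of \eqref{hole}, we obtain
\begin{equation}\label{decay}
  \|\nabla(u(t)-u(s_j))\|^2\le C\exp(-\kappa j^\alpha).
\end{equation}

\smallskip

\noindent
{\bf Boundedness and continuity.}~~%
Let $\widehat u_k(t)$, $k\in\ZZ^2$, be the Fourier coefficients of $u(t)$.
From \eqref{decay} and the second bound in \eqref{good},
\begin{equation}\label{tail}
  \sum_{|k|\ge2^j}|k|^2|\widehat u_k(t)|^2
   \le c\|\nabla(u(t)-u(s_j))\|^2+c\,4^{-j}\|u(s_j)\|_{H^2}^2
   \le C\exp(-\kappa j^\alpha).
\end{equation}
This holds uniformly for $t\in[\tau,T]$. Each $\widehat u_k$ being continuous,
it follows that $u\in C([\tau,T];V)$.

In two dimensions we have $\sum_{2^i\le|k|<2^{i+1}}|k|^{-2}\le c$ for all $i$. Thus \eqref{tail}
and the Cauchy-Schwarz inequality give, after decreasing $\kappa$,
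\begin{equation}\label{tail2}
  \sum_{|k|\ge2^j}|\widehat u_k(t)|\le C\exp(-\kappa j^\alpha).
\end{equation}
Hence the Fourier series of $u$ converges uniformly on $[\tau,T]\times\Omega$. So $u$ is
continuous there, and the choice $j=0$ shows that $|u|\le C$. By \eqref{eqw},
\[
  |\widehat u_k(t)-\widehat u_k(t')|\le c|k|\,\Big|\int_{t'}^t\|J\|_{L^1(\Omega)}\Big|
   \le C|k||t-t'|^{1/2}.
\]
Splitting the series at $|k|=2^j$, for $r=|t-t'|+|x-x'|\le1/2$ we find
\[
  |u(t,x)-u(t',x')|\le C\,8^jr^{1/2}+C\exp(-\kappa j^\alpha).
\]
Taking the smallest $j$ such that $8^j\ge r^{-1/4}$, we obtain \eqref{modulus}.
Theorem~\ref{teo:main} is proved. \qed

\smallskip

\noindent
{\bf Separation property.}~~%
We turn to Theorem~\ref{teo:sep}. As in \cite{SP}, separation is deduced from a
Sobolev embedding for the logarithmic variable. The estimate we need comes from
the endpoint of the family of entropies considered in \cite{DGG}.
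For $\eps,\delta\in(0,1)$ and $r\ge0$, let
\[
  m_{\eps,\delta}(r):=\frac{\chi(r/\delta)}{(r+\eps)^{1/2}},\qquad
  g_{\eps,\delta}(r):=\int_r^\infty(y-r)\frac{m_{\eps,\delta}(y)}{y^3}\,{\rm d}y .
\]
The functions $g_{\eps,\delta}$ are nonnegative and increase to $\frac4{15}r^{-3/2}$
as $\eps,\delta\searrow0$. Since $g_{\eps,\delta}''$ is bounded and continuous,
we may test \eqref{eqw} by $g_{\eps,\delta}'(u)$, arguing by mollification as
for \eqref{chain}. One integration by parts in $\Omega_u$ gives, for all $t$,
\[
  \io g_{\eps,\delta}(u(t))
   +\int_0^t\!\!\io\big(m_{\eps,\delta}(u)|\Delta u|^2+m_{\eps,\delta}'(u)|\nabla u|^2\Delta u\big)
   =\io g_{\eps,\delta}(u_0)\le\frac4{15}S_0 .
\]
For fixed $\eps$ we have $|m_{\eps,\delta}'(r)|\le c_\eps/r$. By \eqref{LV},
$|\nabla u|^2|\Delta u|/u$ is summable on $\{u>0\}\subset Q$, so we can let $\delta\searrow0$.
In terms of $v:=(u+\eps)^{1/2}$, the inner integral of the second term becomes
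\[
  2\io\Delta(v^2)\Delta v=4\io\big(v|\Delta v|^2+|\nabla v|^2\Delta v\big)
   =\frac43\io v\big(2|D^2v|^2+|\Delta v|^2\big).
\]
Here we used the identity
\[
  \io|\nabla v|^2\Delta v=\frac23\io v\big(|D^2v|^2-|\Delta v|^2\big),\qquad v\in H^2,
\]
which is the periodic version of \cite[Lemma~2.3]{DGG} with a linear weight.
In particular, this integral is nonnegative. Dropping either of the two terms, and letting
$\eps\searrow0$ in the entropy, we get
\begin{equation}\label{endpoint}
  \sup_{t\in[0,T]}\io u(t)^{-3/2}\le S_0,\qquad
  \int_0^T\!\!\io v|D^2v|^2\le\frac{S_0}{10}\quad\text{for every }\eps .
\end{equation}

Since $\Delta\log v$ has zero mean, $\io|\nabla v|^2/v^2=\io\Delta v/v$. Therefore, for a.e.~$t$,
\[
  \|D^2\log v\|_{L^1(\Omega)}\le c\io\frac{|D^2v|}v
   \le c\Big(\io v^{-3}\Big)^{1/2}\Big(\io v|D^2v|^2\Big)^{1/2}.
\]
In two dimensions $W^{2,1}(\Omega)\subset L^\infty(\Omega)$. By Poincar\'e's inequality,
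the oscillation of a periodic function is then controlled by the $L^1$-norm of its Hessian.
Thus \eqref{endpoint} yields
\[
  \int_0^T\Big(\log\frac{\max_\Omega u(t)+\eps}{\min_\Omega u(t)+\eps}\Big)^2\,{\rm d}t\le c\,S_0^2,
\]
and \eqref{harnack} follows by monotone convergence. By conservation of mass,
$\max_\Omega u(t)$ is positive, so that $\min_\Omega u(t)>0$ for a.e.~$t$.
Finally, $t\mapsto\min_\Omega u(t)$ is continuous on $(0,T]$ by Theorem~\ref{teo:main}.
This gives the remaining assertions of Theorem~\ref{teo:sep}. \qed


\end{document}
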